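# The discrepancy of balls with arbitrary centres and typical radii

Claude

*Autonomous unpublished manuscript*

Erdős asked how fast the error in counting the points of an infinite set in a ball of radius $r$ must grow when the centre of the ball is arbitrary. Beck's lower and upper bounds for this problem differ by a factor $\sqrt{\log r}$.

We close this gap for typical radii. In every dimension $d\ge2$ we construct one set for which the error, maximized over all centres, has order $r^{(d-1)/2}$ in every $L^p$ mean over the radius, $p<\infty$ (Theorem 1.1). No set does better on a positive proportion of the radii (Theorem 1.2).

The construction also gives the exact order of the corresponding mixed norms for $N$ points on the torus (Theorem 1.3).

## Contents

1. Introduction
2. The lower bound. Proof of Theorem 1.2
3. Periodic random displacements
4. Radii larger than the period
5. Construction of the point set. Proofs of Theorems 1.1 and 1.3

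References

## 1. Introduction

Fix $d\ge 2$ and put $s=(d-1)/2$. Let $B(x,r)\subset\mathbb R^d$ be the closed ball with centre $x$ and radius $r$, and let $|B_r|$ be its volume. For a locally finite set $A\subset\mathbb R^d$ define

$$f_A(r)=\sup_{x\in\mathbb R^d}\bigl|\,\#(A\cap B(x,r))-|B_r|\,\bigr| .\tag{1.1}$$

This function is measurable, since the largest and the smallest number of points in a ball are monotone in $r$. For an $N$-point subset $P$ of the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ define

$$f_P(\rho)=\sup_{x\in\mathbb T^d}\bigl|\,\#(P\cap B(x,\rho))-N|B_\rho|\,\bigr|,\qquad 0<\rho<1/2.\tag{1.2}$$

Constants denoted by $C$ or $c$, and those implied by $\ll$ and $O(\cdot)$, depend only on $d$ unless stated otherwise. Lebesgue and Haar measures are denoted by $\operatorname{mes}$.

Erdős [6] asked, for $d=2$, whether $f_A$ is always unbounded and how fast it must grow. Our main result is the following.

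**Theorem 1.1.** *There is a set $A=\{a_n:n\in\mathbb Z^d\}$ with $|a_n-n|\le1/4$ such that, for all $R\ge1$ and $1\le p<\infty$,*

$$\Bigl(\frac1R\int_R^{2R}f_A(r)^p\,dr\Bigr)^{1/p}\le C\,p^{4d+1}R^{s}.\tag{1.3}$$

The order $R^s$ cannot be lowered, even on a small proportion of the radii.

**Theorem 1.2.** *For every $\varepsilon>0$ there is $c=c(d,\varepsilon)>0$ such that, for every locally finite $A\subset\mathbb R^d$ and every $R\ge1$,*

$$\operatorname{mes}\{r\in[R,2R]:f_A(r)\le cR^s\}\le\varepsilon R.$$

**Corollary 1.1.** *Let $A$ be the set of Theorem 1.1.*

(i) *For every $\varepsilon>0$ and $R\ge1$ we have $c_\varepsilon r^s\le f_A(r)\le C_\varepsilon r^s$ for all $r\in[R,2R]$ outside a set of measure $\varepsilon R$. The positive constants $c_\varepsilon,C_\varepsilon$ do not depend on $R$.*

(ii) *For every $r\ge3$ we have $f_A(r)\ll r^s(\log r)^{4d+1}$.*

**Theorem 1.3.** *For every $0<p<\infty$ and $N\ge1$,*

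$$c(d,p)\,N^{\frac12-\frac1{2d}}\le\inf_{\#P=N}\Bigl(\int_0^{1/2}f_P(\rho)^p\,d\rho\Bigr)^{1/p}\le C(d,p)\,N^{\frac12-\frac1{2d}}.\tag{1.4}$$

*For each $N$, one set $P$ satisfies the upper bound for all $p$.*

The first polynomial lower bounds for balls are due to Schmidt [12]. Beck [1] proved that $\sup_{r\le R}f_A(r)\gg R^s$ for every $A$, and Montgomery obtained a planar bound of the same order independently, see [11]. Theorem 1.2 is a routine refinement of their Fourier argument. In the other direction, Beck [1] showed that for each $R\ge2$ there is a set $A$ with

$$f_A(r)\ll R^s\sqrt{\log R},\qquad r\le R.\tag{1.5}$$

Whether this logarithm is needed is a long-standing question, see [2, 10].

The logarithm is known to disappear when the supremum over centres is replaced by an average. Beck and Chen [3] proved this for the mean square. Brandolini, Chen, Colzani, Gigante and Travaglini [4] treated all $L^p$ means on general metric measure spaces, see also Skriganov [13]. We know of no published bound without the logarithm that keeps the supremum over centres, as (1.3) and (1.4) do. Smirnov [14] recently removed the corresponding logarithm for triangles and rotated rectangles. His theorem does not cover balls.

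For lattices, averages over centres go back to Kendall [9]. Colzani, Gariboldi and Gigante [5] bound $L^p$ means over centres and radii for $p$ in a bounded range. The lattice $\mathbb Z^d$ does not satisfy (1.3) when $d\ge4$. Indeed, the number of its points in $B(0,r)$ is constant while $r^2$ stays between consecutive integers, and meanwhile the volume grows by an amount of order $r^{d-2}$.

Our results do not decide whether $f_A(r)\ll r^s$ can hold for *every* $r$. For the exceptional radii we prove only Corollary 1.1(ii), which has a larger power of the logarithm than (1.5).

Beck's construction places independent random points in the cells of a partition. The count in one ball then fluctuates by about $r^s$, and the logarithm comes from the number of different balls. We also displace the points at random, but in infinitely many stages, and we repeat the displacements of each stage periodically. At stage $j$ they have size about $K_j^{-1}$ and period $L_j$. They change the count by about $r^sK_j^{-1/2}$. By periodicity, the supremum over all centres costs only a factor $\log L_j$, which we keep below $K_j^{1/4}$. The contributions of the stages are therefore summable.

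The pattern of growing periods resembles that of Toeplitz sequences [8]. The use of smoothing together with Poisson summation follows Hlawka [7].

Section 2 contains the lower bound. Section 3 describes one stage of the construction. Section 4 deals with the two difficulties caused by periodicity: a large sphere meets the same random displacement many times, and one finite pattern must serve at infinitely many scales. The stages are assembled in Section 5.

## 2. The lower bound. Proof of Theorem 1.2

Write $e(z)=e^{2\pi iz}$ and $\widehat g(k)=\int g(y)e(-k\cdot y)\,dy$. Let $\chi_r$ be the indicator function of $B(0,r)$. Then $\widehat\chi_r(k)=r^{d/2}|k|^{-d/2}J_{d/2}(2\pi r|k|)$. The asymptotic formula for Bessel functions (see [15, Chapter IV]) gives, for $k\ne0$,

$$\widehat\chi_r(k)=\frac{r^s}{\pi|k|^{s+1}}\Bigl[\cos\Bigl(2\pi r|k|-\frac{(d+1)\pi}4\Bigr)+O\Bigl(\min\Bigl\{1,\frac1{r|k|}\Bigr\}\Bigr)\Bigr].\tag{2.1}$$

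Fix a continuous function $\varphi\ge0$ with $\int\varphi=1$, $\varphi(0)\ge3$ and $0\le\widehat\varphi\le1$, such that $\widehat\varphi$ is supported in a ball $|k|\le k_0$. A dilated Fejér kernel will do.

**Lemma 2.1.** *Let $R\ge1$, and let $E\subset[R,2R]$ have measure at least $\varepsilon R$. Then there is $c_1=c_1(d,\varepsilon)>0$ such that*

$$\frac1{\operatorname{mes}E}\int_E|\widehat\chi_r(k)|^2\,dr\ge c_1R^{2s},\qquad 0<|k|\le k_0 .$$

*Proof.* It suffices to show that $|\widehat\chi_r(k)|\ge c(d,\varepsilon)R^s$ for all $r\in[R,2R]$ outside a set of measure $\varepsilon R/2$. If $R|k|$ exceeds a large constant $z_0(d,\varepsilon)$, this follows from (2.1).

Otherwise write $\widehat\chi_r(k)=r^dH(r|k|)$, where $H$ is entire and $H(0)\ne0$. The function $H$ has finitely many zeros in $[0,2z_0]$, all of them positive. Excluding the $r$ for which $r|k|$ lies in sufficiently small neighbourhoods of these zeros, we get $|\widehat\chi_r(k)|\ge c(d,\varepsilon)R^d$. ∎

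*Proof of Theorem 1.2.* Let $c\le|B_1|/2$, and suppose that $f_A\le cR^s$ on a set $E\subset[R,2R]$ of measure greater than $\varepsilon R$. For $r\in E$, every ball of radius $r$ contains between $|B_r|/2$ and $3|B_r|/2$ points of $A$. Averaging over the centre shows that $N_T=\#(A\cap B(0,T))\ge|B_T|/3$ for large $T$.

Let $\nu$ be the counting measure of $A$ minus Lebesgue measure, restricted to $B(0,T)$. Discarding non-negative terms, we obtain

$$\int_{|k|\le k_0}|\widehat\nu(k)|^2dk\ge\iint\varphi(x-y)\,d\nu(x)\,d\nu(y)\ge N_T\varphi(0)-2N_T\ge\frac{|B_T|}3 .$$

On the other hand, Plancherel's theorem gives, uniformly in $r\in E$,

$$\int|\widehat\nu(k)|^2|\widehat\chi_r(k)|^2dk=\int|\nu(B(x,r))|^2dx\le c^2R^{2s}|B_T|+O_R(T^{d-1}).$$

Average over $r\in E$, apply Lemma 2.1, and let $T\to\infty$. The result is $c_1/3\le c^2$, which is false for small $c$. ∎

## 3. Periodic random displacements

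Let $q=q(d)\ge2$ be a large integer, to be fixed in Lemma 4.1. Let $M\in\{4,8,16,\dots\}\cup\{\infty\}$. Theorem 1.1 will use $M=\infty$, and Theorem 1.3 will use finite $M$. No constant below depends on $M$ or on the stage $j$. For $j\ge0$ put

$$\lambda_j=q^j,\qquad K_j=\lambda_j^4,\qquad\delta_j=K_j^{-1},\qquad L_j=\min\{2^{\lambda_j},M\}.\tag{3.1}$$

Thus $L_{j-1}$ divides $L_j$, and $\delta_{j-1}\ll K_j^{-1}$.

Fix a $C^\infty$ probability density $\psi$ supported in $B(0,1/8)$, and put $\psi_j(y)=K_{j-1}^d\psi(K_{j-1}y)$ for $j\ge1$. Let $\phi_j$ be the density of a sum of independent vectors with densities $\psi_{j+1},\psi_{j+2},\dots$. Then

$$\phi_{j-1}=\psi_j*\phi_j,\qquad\operatorname{supp}\phi_j\subset B(0,\delta_j/4),\qquad|\widehat\phi_j(k)|\le|\widehat\psi(k/K_j)|.\tag{3.2}$$

We shall use two elementary estimates for sums over $k\in L^{-1}\mathbb Z^d$. They hold for each fixed real $\alpha<d$, uniformly in $L\ge1$ and $\rho>0$:

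$$L^{-d}\sum_{0<|k|\le\rho}|k|^{-\alpha}\ll\rho^{d-\alpha},\qquad L^{-d}\sum_{k\ne0}|k|^{-\alpha}|\widehat\phi_j(k)|\ll K_j^{d-\alpha}.\tag{3.3}$$

The second follows from the first and the rapid decay of $\widehat\psi$. For the same reason, if $K_j\ll T^{1/2}$, then the part $|k|>T$ of the second sum is $O(T^{-m})$ for every fixed $m$.

We shall choose, one after another, maps $u_j:\mathbb Z^d\to B(0,\delta_{j-1}/8)$, $j\ge1$, where $u_j$ is periodic with respect to $L_j\mathbb Z^d$. They define the points

$$a_n^{(j)}=n+u_1(n)+\dots+u_j(n),\qquad a_n=\lim_{j\to\infty}a_n^{(j)}.\tag{3.4}$$

We have $|a_n-a_n^{(j)}|\le\delta_j/4$, and in particular $|a_n-n|\le1/4$. The smoothed configuration at stage $j$ and its discrepancy are

$$m_j(y)=\sum_{n\in\mathbb Z^d}\phi_j(y-a_n^{(j)}),\qquad\Phi_j(r)=\sup_x\Bigl|\int_{B(x,r)}m_j(y)\,dy-|B_r|\Bigr|.$$

The function $m_0$ is $\mathbb Z^d$-periodic, with Fourier coefficients $\widehat\phi_0(k)$. So (2.1) and (3.3) give

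$$\Phi_0(r)\ll r^s.\tag{3.5}$$

For the rest of this section and in Section 4 we fix $j\ge1$ and the maps $u_1,\dots,u_{j-1}$. We abbreviate

$$\lambda=\lambda_j,\quad K=K_j,\quad L=L_j,\quad\ell=L_{j-1},\quad\phi=\phi_j,\quad y_n=a_n^{(j-1)} .$$

Note that $y_{n+m}=y_n+m$ for $m\in\ell\mathbb Z^d$.

Let the vectors $u_j(n)$, $n\in\mathcal Q=\{0,\dots,L-1\}^d$, be independent with density $\psi_j$, and extend them periodically. Introduce the smooth periodic function

$$F_r(y)=\sum_{m\in L\mathbb Z^d}(\chi_r*\phi)(y-m)=L^{-d}\sum_{k\in L^{-1}\mathbb Z^d}\widehat\chi_r(k)\widehat\phi(k)e(k\cdot y).\tag{3.6}$$

By (3.2), the change in the count at stage $j$ is a sum of independent variables of mean zero:

$$D(x,r)=\int_{B(x,r)}(m_j-m_{j-1})=\sum_{n\in\mathcal Q}X_n,\tag{3.7}$$

$$X_n=F_r(x-y_n-u_j(n))-\mathbb E\,F_r(x-y_n-u_j(n)).$$

Put $D^*(r)=\sup_x|D(x,r)|$, so that $\Phi_j\le\Phi_{j-1}+D^*$.

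**Lemma 3.1.** *Let $r\ge1$ and $0<t\le K^{1/2}r^{-s}$. Suppose that for all $x$ we have $t|X_n|\le1$ for every $n$, and $\sum_n\mathbb EX_n^2\le V$. Then*

$$\mathbb E\exp\bigl(tD^*(r)-t^2V\bigr)\le e^{C\lambda}.$$

*Proof.* The inequality $e^z\le1+z+z^2$, valid for $|z|\le1$, gives $\mathbb E\,e^{\pm tD(x,r)}\le e^{t^2V}$ for each $x$.

By (2.1) and (3.3) we have $|\nabla F_r|\ll r^sK^d$, and hence $t|\nabla_xD|\ll L^dK^{d+1}$. Since $D$ is $L\mathbb Z^d$-periodic in $x$, the quantity $tD^*(r)$ exceeds by at most $O(1)$ the maximum of $t|D|$ on a fixed grid of $O((KL)^{d(d+1)})$ points. Sum the exponential moments over this grid and use $\log(KL)\ll\lambda$. ∎

For large radii the variance is governed by the deterministic function

$$G(r)=\sup_y\;\ell^d\sum_{m\in\ell\mathbb Z^d/L\mathbb Z^d}|\nabla F_r(y-m)|^2.\tag{3.8}$$

**Lemma 3.2.** *The following bounds hold uniformly in $x$.*

(i) *If $1\le r\le L$, then $|X_n|\ll1$ and*

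$$\sum_n\mathbb EX_n^2\ll\frac{r^{2s}}K+\sum_\pm\Phi_{j-1}\Bigl(r\pm\frac{\delta_{j-1}}2\Bigr).\tag{3.9}$$

(ii) *For all $r\ge1$, both $\max_nX_n^2$ and $\sum_n\mathbb EX_n^2$ are $O(K^{2d}r^{2s})$.*

(iii) *For all $r\ge1$, both $\max_nX_n^2$ and $\sum_n\mathbb EX_n^2$ are $O(K^{-2}G(r))$.*

*Proof.* (i) For $r\le L$, the first sum in (3.6) has $O(1)$ non-zero terms, each lying in $[0,1]$. Thus $|X_n|\ll1$.

Moreover, $X_n=0$ unless one of the points $y_{n+m}$, $m\in L\mathbb Z^d$, lies within $\delta_{j-1}/4$ of the sphere $\partial B(x,r)$. The bump $\phi_{j-1}(\cdot-y_{n+m})$ of such a point is supported in the shell between the radii $r\pm\delta_{j-1}/2$. So the number of non-zero $X_n$ is at most the integral of $m_{j-1}$ over this shell. This gives (3.9).

(ii) The argument of $F_r$ in $X_n$ stays in the unit cube $I_n$ centred at $x-n$. Hence $|X_n|\ll\sup_{I_n}|\nabla F_r|/K$. Apply the Sobolev inequality on each cube, and then Parseval's identity, (2.1) and (3.3):

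$$\sum_{n\in\mathcal Q}\sup_{I_n}|\nabla F_r|^2\ll\sum_{|\beta|\le d}\int_{[0,L]^d}|\partial^\beta\nabla F_r|^2\ll r^{2s}L^{-d}\sum_{k\ne0}\frac{(1+|k|)^{2d}}{|k|^{d-1}}|\widehat\phi(k)|^2\ll r^{2s}K^{2d+1}.$$

(iii) For $u,u'\in\operatorname{supp}\psi_j$ we have

$$|F_r(x-y_n-u)-F_r(x-y_n-u')|^2\ll K^{-2}\int_0^1|\nabla F_r(x-y_n-u-\tau(u'-u))|^2d\tau .$$

Sum this over the $n\in\mathcal Q$ in one residue class modulo $\ell$. Because $y_{n+m}=y_n+m$ for $m\in\ell\mathbb Z^d$, the sum is $O(K^{-2}\ell^{-d}G(r))$. There are $\ell^d$ classes, so the sum over all $n\in\mathcal Q$ is $O(K^{-2}G(r))$.

This bounds each $X_n^2$. Averaging over independent $u,u'$ with density $\psi_j$ bounds $2\sum_n\mathbb EX_n^2$. ∎

## 4. Radii larger than the period

In this section we assume $L<M$. Then

$$\ell=2^{\lambda/q},\qquad L=\ell^q,\qquad K\ll\ell^{\epsilon}\ \text{ for every fixed }\epsilon>0.\tag{4.1}$$

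The first lemma shows that, for almost all radii $r>L$, the variance is as small as it would be for independent displacements.

**Lemma 4.1.** *If $q$ is large enough in terms of $d$, there is a constant $C_1$ such that the set*

$$E=\{r>L:G(r)>C_1Kr^{2s}\}$$

*satisfies $\operatorname{mes}(E\cap[0,R])\ll R/\ell$ for all $R>0$.*

*Proof.* In this proof $\kappa$ denotes exponents that depend on $d$ but not on $q$, and that may change from line to line. The variables $k,k'$ run over $L^{-1}\mathbb Z^d$.

*Step 1: Fourier expansion.* Put $c_r(k)=2\pi ik\,\widehat\chi_r(k)\widehat\phi(k)$. Put $g(k)=|k|^{-s}|\widehat\phi(k)|$ for $k\ne0$, and $g(0)=0$. Then $|c_r(k)|\ll r^sg(k)$ by (2.1). Orthogonality of characters gives

$$\ell^d\sum_{m\in\ell\mathbb Z^d/L\mathbb Z^d}|\nabla F_r(y-m)|^2=\sum_{h\in\ell^{-1}\mathbb Z^d}\Gamma_r(h)e(h\cdot y),\qquad\Gamma_r(h)=L^{-d}\sum_kc_r(k+h)\cdot\overline{c_r(k)} .$$

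By (3.3) we have $\Gamma_r(0)\le C_0Kr^{2s}$. Take $C_1=C_0+1$. By Markov's inequality and summation over dyadic intervals, it suffices to prove

$$\frac1R\int_R^{2R}r^{-2s}\sum_{h\ne0}|\Gamma_r(h)|\,dr\ll\ell^{-1},\qquad R\ge L.\tag{4.2}$$

*Step 2: truncation.* Let $\Omega=\{k:\ell^{-2d-4}\le|k|\le\ell\}$. Let $\Gamma'_r(h)$ be the part of $\Gamma_r(h)$ in which both $k$ and $k+h$ belong to $\Omega$.

Put $w(k)=(1+|k|)^{d+1}$, and write $\|\cdot\|^2=L^{-d}\sum_k|\cdot|^2$. By (3.3), the remark following it, and (4.1),

$$\|wg\|\ll\ell,\qquad\|wg1_{\Omega^c}\|\ll\ell^{-d-2}.$$

Since $w(h)\le w(k)w(k+h)$, the Cauchy–Schwarz inequality yields

$$r^{-2s}\sum_h|\Gamma_r(h)-\Gamma'_r(h)|\ll\|wg\|\,\|wg1_{\Omega^c}\|\sum_{h\in\ell^{-1}\mathbb Z^d}w(h)^{-1}\ll\ell\cdot\ell^{-d-2}\cdot\ell^d=\ell^{-1}.\tag{4.3}$$

Only the $O(\ell^{2d})$ vectors $h$ with $|h|\le2\ell$ can have $\Gamma'_r(h)\ne0$.

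*Step 3: oscillation in $r$.* Fix such an $h\ne0$, and let $r\ge L$. Substitute (2.1) into $\Gamma_r'(h)$. Up to an error $O(\ell^\kappa/L)$, the quantity $r^{-2s}\Gamma'_r(h)$ is a sum of four expressions

$$S(r)=L^{-d}\sum_{k:\;k,\,k+h\in\Omega}b_k\,e(r\omega(k)),\qquad\omega(k)=\pm|k+h|\pm|k|,$$

one for each choice of the signs. Here the $b_k$ do not depend on $r$, and $|b_k|\ll\ell^\kappa$. Therefore

$$\frac1R\int_R^{2R}|S(r)|^2dr\ll\ell^\kappa L^{-2d}\sum_{k,k'}\min\Bigl\{1,\frac1{R|\omega(k)-\omega(k')|}\Bigr\},\tag{4.4}$$

where $k$ and $k'$ range over the same set as in $S(r)$. Since $R\ge L$, the pairs with $|\omega(k)-\omega(k')|>L^{-1/2}$ contribute $O(\ell^\kappa L^{-1/2})$.

To count the other pairs, fix $k'$ and put $\tau=\omega(k')$. If $|\omega(k)-\tau|\le L^{-1/2}$, then $|\Pi(k)|\ll\ell^3L^{-1/2}$, where

$$\Pi(k)=\prod_{\pm,\pm}\bigl(\tau\pm|k+h|\pm|k|\bigr)=\tau^4-2\tau^2\bigl(|k+h|^2+|k|^2\bigr)+\bigl(2k\cdot h+|h|^2\bigr)^2 .$$

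This is a quadratic polynomial in $k$. Its leading part is $4Q(k)$, with $Q(v)=(v\cdot h)^2-\tau^2|v|^2$.

Number the coordinates so that $h_1\ne0$, and hence $|h_1|\ge1/\ell$. For the standard basis vectors $\mathbf e_1,\mathbf e_2$ we have

$$Q(\mathbf e_1)-Q(\mathbf e_2)=h_1^2-h_2^2,\qquad Q(\mathbf e_1+\mathbf e_2)-Q(\mathbf e_1-\mathbf e_2)=4h_1h_2 .$$

One of these two numbers has absolute value at least $h_1^2/2$. So some $v\in\{\mathbf e_1,\mathbf e_2,\mathbf e_1\pm\mathbf e_2\}$ satisfies $|Q(v)|\ge\ell^{-2}/4$.

On a line with direction $v$, the condition $|\Pi|\ll\ell^3L^{-1/2}$ therefore defines at most two intervals, each of length $O(\ell^{5/2}L^{-1/4})$. They contain $O(\ell^{5/2}L^{3/4})$ points of $L^{-1}\mathbb Z^d$. The set $\Omega$ is covered by $O((\ell L)^{d-1})$ such lines. Thus each $k'$ has $O(\ell^\kappa L^{d-1/4})$ partners $k$, and (4.4) is $O(\ell^\kappa L^{-1/4})$.

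By the Cauchy–Schwarz inequality, summation over $h$, and (4.3), the left side of (4.2) is $O(\ell^{-1}+\ell^\kappa L^{-1/8})$. Since $L=\ell^q$, any $q\ge8(\kappa+1)$ gives (4.2). ∎

From now on $q$ is fixed. The set $E$ does not depend on the displacements.

A bound in expectation for each $R$ would not give one choice of $u_j$ that works for all $R$. To obtain such a choice we use the almost periodicity of $r^{-s}D^*(r)$. Let

$$\theta(r)=\bigl(r|k|\bmod1\bigr)_{k\in L^{-1}\mathbb Z^d,\ 0<|k|\le L}\in\mathbb T^\nu,\qquad\nu\ll L^{2d},$$

and give $\mathbb T^\nu$ the maximum distance.

**Lemma 4.2.** *Let $r,r'\ge L^{d+3}$ and $\operatorname{dist}(\theta(r),\theta(r'))<2L^{-d-2}$. Then, for every choice of $u_j$,*

$$|r^{-s}D^*(r)-r'^{-s}D^*(r')|\ll L^{-1}.$$

*Proof.* The $L\mathbb Z^d$-periodic function $m_j-m_{j-1}$ has Fourier coefficients $\beta(k)$ with $\beta(0)=0$ and $|\beta(k)|\le2|\widehat\phi(k)|$. Also

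$$D(x,r)=\sum_k\beta(k)\widehat\chi_r(k)e(k\cdot x).$$

By the remark after (3.3), the terms with $|k|>L$ contribute $O(L^{-1})$ to $r^{-s}D(x,r)$, and likewise for $r'$.

For $0<|k|\le L$ we have $|k|\ge1/L$, so (2.1) and the hypotheses give

$$|r^{-s}\widehat\chi_r(k)-r'^{-s}\widehat\chi_{r'}(k)|\ll|k|^{-s-1}L^{-d-2}.$$

Finally, $\sum_k|\beta(k)||k|^{-s-1}\ll L^dK^s\ll L^{d+1}$ by (3.3) and (4.1). ∎

We now use the maximal ergodic theorem [16] in the following form. Let $(T_r)$ be a measurable measure-preserving flow on a probability space, and let $g\ge0$ be integrable. Then $g^*(z)=\sup_{R>0}R^{-1}\int_0^Rg(T_rz)\,dr$ satisfies $\operatorname{mes}\{g^*>y\}\ll\|g\|_1/y$ for all $y>0$, with an absolute constant.

**Lemma 4.3.** *Let $W\subset(0,\infty)$ be a Borel set and let $0<\epsilon<1/2$. Let $Y(r)\ge0$, $r\in W$, be a jointly measurable random function with $\mathbb EY(r)\le H$. Suppose that $Y(r)\le C_2Y(r')$ whenever $r,r'\in W$ and $\operatorname{dist}(\theta(r),\theta(r'))<2\epsilon$. Then*

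$$\mathbb E\sup_{R>0}\frac1R\int_{W\cap(0,R)}Y(r)\,dr\ll C_2H\Bigl(1+\nu\log\frac1\epsilon\Bigr).$$

*Proof.* Let $U$ be the open ball of radius $\epsilon$ about $0$ in $\mathbb T^\nu$, and put $g=1_U/\operatorname{mes}U$. Apply the maximal ergodic theorem to the flow $T_rz=z-\theta(r)$, which preserves Haar measure. Since $\|g\|_1=1$ and $g^*\le(2\epsilon)^{-\nu}$, we get

$$\int_{\mathbb T^\nu}g^*(z)\,dz\ll1+\nu\log(1/\epsilon).\tag{4.5}$$

The open set $\mathcal O=\theta(W)+U$ is covered by countably many of the sets $\theta(r)+U$, $r\in W$. Hence there is a non-random Borel map $z\mapsto r(z)\in W$ on $\mathcal O$ such that $z\in\theta(r(z))+U$.

If $r\in W$ and $z\in\theta(r)+U$, then $Y(r)\le C_2Y(r(z))$. Averaging over $z$ gives

$$Y(r)\le C_2\int_{\mathcal O}Y(r(z))\,g(z-\theta(r))\,dz .$$

Consequently

$$\sup_{R>0}\frac1R\int_{W\cap(0,R)}Y(r)\,dr\le C_2\int_{\mathcal O}Y(r(z))\,g^*(z)\,dz .$$

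Take expectations and use (4.5). ∎

## 5. Construction of the point set. Proofs of Theorems 1.1 and 1.3

The estimates of Sections 3 and 4 are collected in the following statement about one stage.

**Theorem 5.1.** *Let $j\ge1$, and let $u_1,\dots,u_{j-1}$ be given. There are a map $u_j$, a Borel set $E_j\subset[1,\infty)$ and a measurable function $z_j\ge1$ on $[1,\infty)$ with the following properties. For all $R,p\ge1$,*

$$\operatorname{mes}(E_j\cap[1,R])\ll R\,2^{-\lambda_j/q},\qquad\Bigl(\frac1R\int_1^Rz_j(r)^p\,dr\Bigr)^{1/p}\ll\lambda_j+p.\tag{5.1}$$

*For all $r\in[1,M]$ with $r^s\ge K_j$,*

$$\Phi_j(r)\le\Phi_{j-1}(r)+\frac C{\lambda_j^2}\sum_\pm\Phi_{j-1}\Bigl(r\pm\frac{\delta_{j-1}}2\Bigr)+Cr^s\Bigl(\frac1{\lambda_j^2}+\lambda_j^{4d}1_{E_j}(r)\Bigr)z_j(r).\tag{5.2}$$

*Proof.* We use the abbreviations of Section 3, so that $K^{1/2}=\lambda^2$. If $L=M$, put $E_j=\varnothing$. Otherwise let $E_j$ be the set $E$ of Lemma 4.1. The first bound in (5.1) follows from that lemma and (4.1).

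Call $r\in[1,M]$ admissible if $r^s\ge K$. For admissible $r$ we define $t(r)$ and a random variable $Z(r)$ in three cases. Here $c>0$ is a sufficiently small constant.

- If $r\le L$, put $t=cK^{1/2}r^{-s}$ and $Z(r)=\exp(tD^*(r)-t^2V(r))$. Here $V(r)$ is the right side of (3.9), including its constant. Note that $t\le cK^{-1/2}$.
- If $r>L$ and $r\notin E_j$, put $t=cK^{1/2}r^{-s}$ and $Z(r)=\exp(tD^*(r))$.
- If $r\in E_j$, put $t=cK^{-d}r^{-s}$ and $Z(r)=\exp(tD^*(r))$.

For all other $r$ put $Z(r)=0$.

Apply parts (i), (iii) and (ii) of Lemma 3.2 in the three cases respectively. In every case $t|X_n|\le1$, and in the last two cases also $t^2\sum_n\mathbb EX_n^2\le1$. Hence Lemma 3.1 gives $\mathbb EZ(r)\le e^{C\lambda}$ for every $r$.

We claim that

$$\mathbb E\sup_{R\ge1}\frac1R\int_1^RZ(r)\,dr\le e^{C\lambda}.\tag{5.3}$$

The radii $r\le L^{d+3}$ contribute at most $L^{d+3}e^{C\lambda}$. This is acceptable, because $\log L\le\lambda$.

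The larger admissible radii split into two sets, according to whether or not $r\in E_j$. On each of them $Z(r)=\exp(\eta\,r^{-s}D^*(r))$ with a constant $\eta\le K^{1/2}\ll L$. By Lemma 4.2, the hypothesis of Lemma 4.3 holds on each set with $\epsilon=L^{-d-2}$ and $C_2\ll1$. That lemma loses only a factor $O(L^{2d}\log L)$. This proves (5.3).

Fix a realization of $u_j$ for which the supremum in (5.3) is at most $e^{C\lambda}$, and put $z_j=1+\log^+Z$. The inequality $\log^+y\le p\,y^{1/p}$ gives

$$z_j\le1+C\lambda+p\,(e^{-C\lambda}Z)^{1/p}.$$

This proves the second bound in (5.1).

In the first of the three cases we have $D^*(r)\le tV(r)+z_j(r)/t$, and

$$tV(r)\ll r^sK^{-1/2}+K^{-1/2}\sum_\pm\Phi_{j-1}(r\pm\delta_{j-1}/2).$$

In the other two cases we have $D^*(r)\le z_j(r)/t$. Since $\Phi_j\le\Phi_{j-1}+D^*$, we obtain (5.2). ∎

*Proof of Theorem 1.1.* Choose $u_1,u_2,\dots$ successively by Theorem 5.1, and define $A$ by (3.4). We prove (1.3) for $1\le R\le M/4$. The case $M=\infty$ is the theorem.

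For $R\le4$ the bound is trivial, because $|a_n-n|\le1/4$. Let $R\ge4$, and let $J\ge0$ be the largest integer with $K_J\le(R/2)^s$. Then $\delta_J\ll R^{-s}$. For $0\le j\le J$ put

$$\sigma_j=\sum_{i\ge j}\delta_i\le2,\qquad\mathcal I_j=[R-\sigma_j,\,2R+\sigma_j],\qquad N_j=R^{-s}\Bigl(\frac1R\int_{\mathcal I_j}\Phi_j(r)^p\,dr\Bigr)^{1/p}.$$

For $1\le j\le J$, every $r\in\mathcal I_j$ satisfies $r\le M$ and $r^s\ge K_j$. Moreover, $r$ and $r\pm\delta_{j-1}/2$ belong to $\mathcal I_{j-1}$.

Take $L^p$ norms in (5.2). For the term containing $1_{E_j}$, use the Cauchy–Schwarz inequality and (5.1) with exponent $2p$. This gives

$$N_j\le\bigl(1+C\lambda_j^{-2}\bigr)N_{j-1}+C(\lambda_j+p)\Bigl(\lambda_j^{-2}+\lambda_j^{4d}\,2^{-\lambda_j/(2pq)}\Bigr).$$

Since $\lambda_j=q^j$, the product $\prod_j(1+C\lambda_j^{-2})$ converges, and

$$\sum_{j\ge1}(\lambda_j+p)\lambda_j^{-2}\ll p,\qquad\sum_{j\ge1}(\lambda_j+p)\lambda_j^{4d}\,2^{-\lambda_j/(2pq)}\ll p^{4d+1}.$$

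Also $N_0\ll1$ by (3.5). Hence $N_J\ll p^{4d+1}$.

It remains to remove the smoothing. The bump $\phi_J(\cdot-a_n^{(J)})$ is supported within $\delta_J/2$ of $a_n$, so

$$\int_{B(x,r-\delta_J)}m_J\le\#(A\cap B(x,r))\le\int_{B(x,r+\delta_J)}m_J .$$

For $r\in[R,2R]$ we have $R^{d-1}\delta_J\ll R^s$, and therefore

$$f_A(r)\le\Phi_J(r-\delta_J)+\Phi_J(r+\delta_J)+CR^s .$$

Both $r\pm\delta_J$ lie in $\mathcal I_J$. So the bound for $N_J$ yields (1.3). ∎

*Proof of Corollary 1.1.* Part (i) follows from Theorem 1.2, the case $p=1$ of (1.3), and Markov's inequality.

For (ii) we may assume $T=f_A(r)\ge2$. Choose a ball of radius $r$ whose error is at least $T-1/2$ in absolute value. Enlarge the ball if the error is positive, and shrink it if the error is negative. A change of radius by at most $cr^{1-d}$ changes the volume by at most $1/2$. Hence $f_A\ge T/2$ on an interval of length $cr^{1-d}$ inside $[2r/3,4r/3]$. Now apply (1.3) with $R=2r/3$ and $p=\log r$. ∎

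*Proof of Theorem 1.3.* We begin with the upper bound, for which we may assume $p\ge1$.

Let $M=2^i\ge4$. The set $A$ constructed above is periodic with respect to $M\mathbb Z^d$. Thus $M^{-1}A$ defines a set $P_i\subset\mathbb T^d$ of $2^{di}$ points, with $f_{P_i}(\rho)=f_A(M\rho)$. Summing (1.3) over the dyadic values $R\le M/4$, and using $f_A\ll1$ on $(0,1]$, we get

$$\Bigl(\int_0^{1/2}f_{P_i}(\rho)^p\,d\rho\Bigr)^{1/p}\ll p^{4d+1}2^{is}.$$

For $i=0,1$, any set of $2^{di}$ points satisfies the same bound.

Write $N=\sum_ic_i2^{di}$ with integers $0\le c_i<2^d$. Let $P$ be the union of $c_i$ translates of each $P_i$, all chosen pairwise disjoint. Then $f_P\le\sum_ic_if_{P_i}$, and $\sum_ic_i2^{is}\ll N^{s/d}$. Since $s/d=\frac12-\frac1{2d}$, this is the upper bound in (1.4).

For the lower bound, let $N\ge4^d$. Apply Theorem 1.2 to $A=N^{1/d}(P+\mathbb Z^d)$, with $R=N^{1/d}/4$ and $\varepsilon=1/2$. It shows that $f_P(\rho)\gg N^{s/d}$ on a set of radii of measure at least $1/8$. For $N<4^d$, a ball centred at a point of $P$ shows that $f_P(\rho)\ge1/2$ whenever $N|B_\rho|\le1/2$. ∎
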